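# Breakdown Properties of Estimators Defined by Estimating Equations

Claude

*Autonomous unpublished manuscript*

## Summary

A monotone $M$-estimator of scatter in $p$ dimensions has breakdown point at most $1/(p+1)$. One might hope to repair this with other weight functions, auxiliary parameters, further stages of reweighting, or a convex loss on a larger parameter space. This paper shows that no such repair of polynomial size gives a breakdown point free of the dimension.

If an equivariant estimator of scatter, location or regression is defined by at most $p^\kappa$ estimating equations, or by a convex loss in at most $p^\kappa$ parameters, then at some distribution with a density its breakdown point is at most $11p^{-c(\kappa)}$, where $c(\kappa)>0$. The equations are arbitrary, and no complexity assumption is made. A constant breakdown point requires $p^{c\log p/\log\log p}$ equations, while $p^{O(p)}$ suffice for scatter. For equivariant systems with a unique root and fewer than about $p^4/24$ equations, the sharp bound $1/p$ holds at the normal distribution.

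## 1. Introduction.

Maronna (1976) showed that his $M$-estimators of scatter have breakdown point at most $1/(p+1)$, and Stahel (1981) obtained the bound $1/p$ for a wider class of weight functions. Tyler (1986) found the exact value and traced it to contamination lying in a plane through the center. Dümbgen and Tyler (2005) extended this analysis to several other $M$-functionals. Generalized $M$-estimators of regression show a similar decline with dimension (Maronna, Bustos and Yohai, 1979). Each of these results concerns equations of a prescribed form.

The familiar affine equivariant estimators with breakdown point near $1/2$ are built differently. They examine a continuum of projections (Stahel, 1981; Donoho, 1982), or take the global minimum of a nonconvex criterion (Davies, 1987; Kent and Tyler, 1996). Estimators of the second kind satisfy estimating equations (Lopuhaä, 1989), but the equations can have other roots.

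This leaves a basic question. Can high breakdown be obtained from a system of equations all of whose roots are reliable, and in particular from a convex problem? There is much room for such a construction. For example, Tyler (1986) proposed using the near singularity of an $M$-estimate to locate the contaminating plane. One could downweight the points so found, estimate again, and repeat, consulting higher moments or quantiles at each stage.

It is shown in Section 3 that every equivariant construction of this kind has a breakdown point which decays as a power of $p$, provided it uses polynomially many averages in all (Theorem 3.1 and Corollary 3.1). Section 4 describes the contamination responsible and gives the finite sample version. Section 5 proves the sharp bound $1/p$ for equivariant systems of moderate size, and shows that very large systems can approach $1/2$. The lemmas are proved in the appendix.

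The closest general negative result known to me is that of Hardt and Moitra (2013). It concerns the running time of subspace recovery and assumes the small set expansion hypothesis. The present results are unconditional and concern the form of the estimator. They do not conflict with algorithms such as those of Diakonikolas *et al.* (2016), which make distributional assumptions on the good data.

Two ideas are borrowed.

- The dimension of a convex loss can be bounded by studying flats in its level sets (Ramaswamy and Agarwal, 2016; Finocchiaro, Frongillo and Waggoner, 2021).
- The family in Lemma 3.1 descends from lower bounds for statistical queries. A quadrature rule is hidden in a random direction (Diakonikolas, Kane and Stewart, 2017; Diakonikolas *et al.*, 2023), and a polynomial relation is made linear by passing to monomials (Daniely, 2016; Diakonikolas and Kane, 2022; Nasser and Tiegel, 2022).

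Statistical query bounds treat approximate averages of bounded functions. Here unbounded equations must hold exactly, and the good distribution must have a density and stay fixed while the contamination varies. Jia and Vijayaraghavan (2026) match polynomial moments exactly while placing a small mass on a subspace. Below, arbitrary averages are matched while nearly all the mass approaches a hyperplane.

## 2. Background.

*2.1 Equivariance and breakdown.* Let $\mathcal P$ be the class of distributions on $\mathbb R^p$ which have a density. Write $Pf=\int f\,dP$, and write $AP$ for the image of $P$ under a map $A$. A point is written $x=(x^\circ,y)$ with $x^\circ\in\mathbb R^{p-1}$, and $e_p$ is the last coordinate vector.

Since equations may have several roots, a functional $T$ assigns a set of values $T(P)$ to each $P\in\mathcal P$. It is assumed throughout that $T(P)$ is nonempty when $P$ has compact support. An *equivariant functional* is one of the following three kinds. In the first two, $Ax=Mx+a$ with $M$ nonsingular.

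- *Location.* The values are vectors, and $T(AP)=MT(P)+a$.
- *Scatter.* The values are positive definite matrices, and $T(AP)=MT(P)M'$. For scatter about the known center $0$, this is required only when $a=0$.
- *Regression.* The values are affine functions of $x^\circ$. If $A(x^\circ,y)=(x^\circ,ty+\ell(x^\circ))$ with $t>0$ and $\ell$ affine, then $T(AP)=tT(P)+\ell$.

The breakdown point $\epsilon^*(T,F)\in[0,1]$ is the infimum of those $\epsilon$ for which
$$\bigcup_{Q\in\mathcal P}T\{(1-\epsilon)F+\epsilon Q\}$$
lies in no compact subset of the parameter space. As in Tyler (1986), every solution counts. Admitting arbitrary $Q$, or counting nonexistence as breakdown, could only lower $\epsilon^*$.

*2.2 Functionals determined by $N$ averages.* Apart from equivariance, the main theorem uses only the following property.

**Condition 2.1.** For each compactly supported $P\in\mathcal P$ and each $\tau\in T(P)$ there are $\psi_1,\dots,\psi_N\in L^1(P)$ such that $\tau\in T(P')$ for every distribution $P'\ll P$ with $P'\psi_i=P\psi_i$, $1\le i\le N$.

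The functions $\psi_i$ may depend on $P$ and $\tau$ in any manner. The main example is a system
$$\int\psi(x,\theta)\,dP(x)=0,\qquad \psi(x,\theta)\in\mathbb R^N,\quad\theta\in\Theta, \tag{2.1}$$
together with an arbitrary map $\tau(\theta)$ which extracts the estimate from $\theta$.

**Lemma 2.1.** *Condition 2.1 holds in each of the following cases.*

*(i) $\Theta$ is any set, and $T(P)=\{\tau(\theta):\theta\text{ solves }(2.1)\}$.*

*(ii) $T(P)=\{\tau(\theta):\theta\text{ minimizes }P\rho(\cdot,\theta)\}$, where $\rho$ is measurable and locally bounded in $x$, and convex in $\theta\in\mathbb R^N$. Geodesic convexity on a complete connected Riemannian manifold of dimension $N$ also suffices.*

*(iii) $\Theta$ is open in $\mathbb R^N$, the left side of (2.1) is continuously differentiable in $\theta$, and $T(P)=\{\tau(\theta(P))\}$. Here $\theta(P)$ is a root, selected by any rule, at which the Jacobian is nonsingular, and $s\mapsto\theta\{(1-s)P+sP'\}$ is continuous for all $P,P'\in\mathcal P$.*

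Case (i) includes procedures with many stages: let $\theta$ list all intermediate results. It also includes inequality constraints and nonlinear functions of averages, since the averages can be appended to $\theta$ and the constraints absorbed into $\Theta$.

## 3. The Breakdown Point of $T$.

Fix an even integer $r\ge6$ and an integer $L\ge1$, and put
$$k=r^2L+1,\qquad d=r^2k,\qquad \xi=e^{-L},\qquad \eta=r^{-2r^2L}.$$
Let $\sigma$ be the uniform distribution on the unit sphere of $\mathbb R^d$.

The first lemma gives a distribution with a density which any one average can scarcely tell from distributions concentrated mostly on a hyperplane. The second turns approximate agreement of averages into exact agreement.

**Lemma 3.1.** *Let $p\ge r^{9rL}$. There is a $P\in\mathcal P$ with compact, path connected support $S$, and there are distributions $P_{v,c}$ and vectors $\beta_v$, indexed by unit vectors $v\in\mathbb R^d$ and $c\in\{0,1\}$, such that*

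*(i) $x^\circ$ has a density under $P_{v,c}$;*

*(ii) the hyperplane $H_{v,c}=\{y=c+\beta_v'x^\circ\}$ has $P_{v,c}(H_{v,c})\ge1-\xi$;*

*(iii) $\int(P_{v,c}f-Pf)^2\,d\sigma(v)\le4\eta^2Pf^2$ for every bounded Borel function $f$ and each $c$.*

**Lemma 3.2.** *Let $\mathcal L$ be a finite dimensional subspace of $L^1(P)$ containing the constants. Let $\nu\ll P$ be a measure which integrates the members of $\mathcal L$ and satisfies $\nu f\le(1+\xi)Pf$ for all nonnegative $f\in\mathcal L$. Then there is a distribution $P'\ll P$ with $P'\ge(1-\xi)\nu$ and $P'f=Pf$ for all $f\in\mathcal L$.*

**Theorem 3.1.** *Let $T$ be an equivariant functional of scatter, location or regression satisfying Condition 2.1. If*
$$p\ge r^{9rL}\quad\text{and}\quad N<r^{r^2L},$$
*then $\epsilon^*(T,F)\le4e^{-L}$ for some compactly supported $F\in\mathcal P$.*

**Proof:** It may be assumed that $\epsilon=4\xi<1$. Take $P$ from Lemma 3.1 and fix $\tau\in T(P)$. Let $\mathcal L\subset L^1(P)$ be spanned by the constants and the functions $\psi_i$ of Condition 2.1. Its dimension $D$ is at most $N+1\le r^{r^2L}$. By Auerbach's lemma, $\mathcal L$ has a basis $f_1,\dots,f_D$ such that
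$$P|f_i|=1,\qquad\text{and}\qquad \max_i|c_i|\le P|f|\ \text{ whenever }f=\textstyle\sum c_if_i. \tag{3.1}$$
Choose Borel versions of the $f_i$. Let $K$ be the set of $x\in S$ at which the density of $P$ is positive and $\sum|f_i(x)|\le D/\xi$. Then $P(K)\ge1-\xi$ and $P(f_i^21_K)\le D/\xi$.

*Choice of the hyperplane.* Put
$$\Delta(v,c)=\sum_i|P_{v,c}(f_i1_K)-P(f_i1_K)|.$$
By Lemma 3.1.iii,
$$\int\{\Delta(v,0)+\Delta(v,1)\}\,d\sigma(v)\le4\eta D(D/\xi)^{1/2}\le4r^{-r^2L/2}e^{3L/2}\,\xi<\xi. \tag{3.2}$$

The functions $1_K$ and $f_i1_K$ are Lebesgue integrable, and translation is continuous in $L^1(\mathbb R^p)$. Hence there are a sequence $t_j\downarrow0$ and a Borel set $E$ of Lebesgue measure zero such that each of these functions $f$ satisfies
$$f(x+t_jue_p)\to f(x)\quad\text{for all }x\notin E\text{ and almost all }u\in[0,1]. \tag{3.3}$$
Lemma 3.1.iii applied to $1_E$ shows that $P_{v,c}(E)=0$ for almost all $v$. By (3.2), one can therefore fix $v$ so that $\Delta(v,c)<\xi$ and $P_{v,c}(E)=0$ for both values of $c$.

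Now fix $c$ as follows, and write $\ell(x^\circ)=c+\beta_v'x^\circ$ and $H=H_{v,c}$. For scatter take $c=0$. For location take $c$ so that $\tau\notin H$. For regression take $c$ so that $\tau\ne\ell$.

*Choice of the good distribution.* Let $X$ have distribution $P_{v,c}$, let $U$ be independent of $X$ and uniform on $[0,1]$, and put $X_j=X+t_jUe_p$. By Lemma 3.1.i, $X+Ue_p$ and all the $X_j$ have densities. By (3.3), the events
$$B_J=\{X_j\in K\text{ for all }j\ge J\}$$
increase almost surely to $\{X\in K\}$, and on $B_J$ one has $f_i(X_j)\to f_i(X)$ boundedly. Fix $J$ so large that
$$\sum_i\big|\mathrm E\{f_i(X)1_{B_J}\}-P(f_i1_K)\big|<\xi.$$

For $j\ge J$ define $\nu_j(\cdot)=\Pr(X_j\in\cdot\,,B_J)$. This measure has a density and is carried by $K$, so $\nu_j\ll P$. For all large $j$ one has $\sum_i|\nu_jf_i-P(f_i1_K)|<\xi$. Then (3.1) gives
$$|\nu_jf-P(f1_K)|\le\xi P|f|,\qquad f\in\mathcal L. \tag{3.4}$$
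Taking $f=1$ shows that $\Pr(B_J)\ge1-2\xi$. The event $B=B_J\cap\{X\in H\}$ thus has probability at least $1-3\xi$.

Let $F$ be the conditional distribution of $X+Ue_p$ given $B$. It has a density and compact support, and it does not depend on $j$. Define
$$A_j(x^\circ,y)=\big(x^\circ,\ \ell(x^\circ)+t_j\{y-\ell(x^\circ)\}\big).$$
On $B$ one has $A_j(X+Ue_p)=X_j$, and so $\nu_j\ge(1-3\xi)A_jF$.

*Choice of the contamination.* By (3.4), Lemma 3.2 applies to $\nu_j$ for large $j$. It gives a distribution $P_j\ll P$ which agrees with $P$ on $\mathcal L$ and satisfies
$$P_j\ge(1-\xi)(1-3\xi)A_jF\ge(1-\epsilon)A_jF.$$
By Condition 2.1, $\tau\in T(P_j)$. Moreover,
$$A_j^{-1}P_j=(1-\epsilon)F+\epsilon Q_j\quad\text{for some }Q_j\in\mathcal P. \tag{3.5}$$

By equivariance, the image $\tau_j$ of $\tau$ under $A_j^{-1}$ is a value of $T$ at (3.5). For scatter, $A_j$ is linear, and the vector $u=(-\beta_v',1)'$ gives $u'\tau_ju=u'\tau u/t_j^2$. For location, the distance of $\tau_j$ from $H$ is that of $\tau$ divided by $t_j$. For regression, $\tau_j=\ell+(\tau-\ell)/t_j$. In each case $\tau_j$ is unbounded. $\square$

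**Corollary 3.1.** *Let $T$ be an equivariant functional satisfying Condition 2.1.*

*(i) If $N\le p^\kappa$ for a positive integer $\kappa$, then for some $F\in\mathcal P$,*
$$\epsilon^*(T,F)\le11\,p^{-1/\{162\kappa\log(18\kappa)\}}.$$

*(ii) If $\epsilon^*(T,F)\ge\epsilon>0$ for all $F\in\mathcal P$, then $N\ge p^{\,c\log p/\log\log p}$ for $p\ge p_0$, where $c>0$ and $p_0$ depend only on $\epsilon$.*

**Proof:** (i) Take $r=18\kappa$ and $L=\lfloor\log p/(9r\log r)\rfloor$. If $L=0$, the stated bound exceeds one. Otherwise $r^{9rL}\le p<r^{18rL}$, so $N<r^{r^2L}$. Theorem 3.1 applies, and $4e^{-L}\le4e\,p^{-1/(9r\log r)}$.

(ii) Fix $L$ with $4e^{-L}<\epsilon$, and let $r$ be the largest even integer with $r^{9rL}\le p$. Theorem 3.1 forces
$$\log N\ge r^2L\log r\sim\frac{(\log p)^2}{81L\log\log p}.\qquad\square$$

In the scatter case, $\tau_j$ and $\tau$ have the same leading block of order $p-1$. The condition number of $\tau_j$ therefore diverges, so the bounds hold even if only the shape of the scatter matrix is of interest.

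## 4. The Form of the Contamination.

The maps $A_j$ leave $x^\circ$ unchanged, and $P_j$ is carried by the compact set $S$. Every $Q_j$ in (3.5) thus lies within a fixed distance of the last coordinate axis. Its remote points are asymptotically collinear with the center. This is the kind of contamination which Tyler (1986) identified for the $M$-estimators. The difference is that the points are spread along the axis, and their bounded coordinates are arranged so that $N$ averages do not reveal them.

The next theorem shows that the same contamination can be realized in finite samples. For a sample $\mathcal X$ of size $n$, let $\epsilon^*(T,\mathcal X)$ be the least fraction $m/(n+m)$ for which the solutions obtained by adjoining $m$ points to $\mathcal X$ lie in no compact set.

**Theorem 4.1.** *Let $T$ be defined as in Lemma 2.1.i, at empirical distributions as well as on $\mathcal P$. Suppose that $T$ is equivariant, that $\psi$ is continuous in $x$, and that $p$ and $N$ are as in Theorem 3.1. Then for some $F\in\mathcal P$, random samples $\mathcal X_n$ from $F$ satisfy*
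$$\limsup_{n\to\infty}\epsilon^*(T,\mathcal X_n)\le4e^{-L}\quad\text{almost surely.}$$

**Proof:** Use the notation of the proof of Theorem 3.1, with $\theta$ a root at $P$, $\tau=\tau(\theta)$ and $\psi=\psi(\cdot,\theta)$. Let $C$ be the convex hull of $\psi(S)$, which is compact. A linear function which is nonnegative on $C$ vanishes on $\psi(S)$, because $P\psi=0$ and $\psi$ is continuous. Hence $0$ is in the relative interior of $C$.

Put $\mu=\mathrm E\{\psi(X)\mid B\}$. Letting $j\to\infty$ in $P_j\psi=0$ shows that $-(1-\epsilon)\mu/\epsilon\in C$. So for $\epsilon<\epsilon'<1$, the point $\zeta_0=-(1-\epsilon')\mu/\epsilon'$ is in the relative interior of $C$.

The first step is to show that, for all large $m$, every point of a fixed relative neighborhood of $\zeta_0$ is an average of $m$ values of $\psi$. This is a uniform version of a theorem of Seymour and Zaslavsky (1984). Enclose $\zeta_0$ in a simplex within $C$, and write each vertex as a convex combination of values of $\psi$. This gives points $w_0,\dots,w_l\in S$, a closed relative ball $\mathcal B$ about $\zeta_0$, and continuous convex weights $\lambda_i$ such that
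$$\zeta=\sum_i\lambda_i(\zeta)\psi(w_i),\qquad\zeta\in\mathcal B.$$
Let $\chi:[0,l]\to S$ be a path with $\chi(i)=w_i$, and let $[a]$ denote the point of $[0,1]$ nearest to $a$. For $1\le s\le m$ put
$$y_s(\zeta)=\chi\Big(\sum_{i=0}^{l-1}\big[s-m\{\lambda_0(\zeta)+\dots+\lambda_i(\zeta)\}\big]\Big).$$
At least $m\lambda_i(\zeta)-2$ of these points equal $w_i$. The continuous map $\Phi(\zeta)=m^{-1}\sum_s\psi\{y_s(\zeta)\}$ therefore differs from the identity by $O(1/m)$, uniformly on $\mathcal B$. Let $\zeta_1$ lie in the concentric ball of half the radius. For large $m$, the map $\zeta\mapsto\zeta_1+\zeta-\Phi(\zeta)$ sends $\mathcal B$ into itself, and Brouwer's theorem gives a solution of $\Phi(\zeta)=\zeta_1$.

Now let $(X^{(i)},U^{(i)})$ be independent copies of $(X,U)$ conditioned on $B$, and let $\mathcal X_n=\{X^{(i)}+U^{(i)}e_p:i\le n\}$. Take $m=\lceil n\epsilon'/(1-\epsilon')\rceil$. For $j\ge J$ the vector
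$$-m^{-1}\sum_{i\le n}\psi(X^{(i)}+t_jU^{(i)}e_p)$$
lies in the span of $C$. By the law of large numbers and continuity, it lies in the smaller ball once $n$, and then $j$, is large. So $m$ points can be adjoined to $A_j\mathcal X_n$ to make $\theta$ a root. Applying $A_j^{-1}$ and letting $j\to\infty$ produces breakdown at $\mathcal X_n$. Finally, let $\epsilon'\downarrow\epsilon$. $\square$

Since $F$ has a density, these samples are almost surely in general position.

## 5. The Effect of the Number of Equations.

In Section 3 only the final estimate had to be equivariant. The equations used in practice are usually equivariant themselves. For such systems the classical bound persists far beyond the number of equations needed to define a location vector and a scatter matrix.

**Theorem 5.1.** *Let $V(P)=\tau(\theta(P))$ be an equivariant scatter functional on $\mathcal P$, where $\theta(P)$ is either the unique root of (2.1) or a root selected as in Lemma 2.1.iii. Suppose the orthogonal matrices $\Gamma$ act on $\Theta$, with*
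$$\theta(\Gamma P)=\Gamma\theta(P),\qquad\psi(\Gamma x,\Gamma\theta)=M(\Gamma,\theta)\psi(x,\theta)$$
*for some matrices $M(\Gamma,\theta)$. If $p\ge3$ and*
$$N<p(p^2-1)(p+6)/24,$$
*then $\epsilon^*(V,F)\le1/p$ for every $F$ with density $f(x'\Sigma^{-1}x)$, where $f$ is nonincreasing.*

**Proof:** Take $\Sigma=I$, and fix $1/p<\epsilon<1$ and $0<t<1$. Let $A=\mathrm{diag}(1,\dots,1,t)$, and write $x=su$ with $s=|x|$. Let $P_0$ be the spherical distribution under which $s$ has the same law as under $AF$. Then $\theta_0=\theta(P_0)$ is fixed by the orthogonal group. So $V(P_0)$ is a multiple of $I$, and the span $\mathcal E\subset L^1(P_0)$ of the components of $\psi(\cdot,\theta_0)$ is an invariant space.

The spherical harmonics of degree $j$ form an irreducible space. For $j\ge4$ its dimension is at least $p(p^2-1)(p+6)/24$, which exceeds $\dim\mathcal E$. Given a bounded function $a(s)$, map $h\in\mathcal E$ to the component of degree $j$ of the function $u\mapsto\mathrm E\{a(s)h(su)\}$. This linear map commutes with the group and cannot be onto, so it is zero for $j\ge4$. Since $a$ is arbitrary, for almost all $s$ the function $h(su)$ agrees almost everywhere with a polynomial in $u$ of degree at most three.

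Under $AF$, the conditional density of $u$ given $s$ is a nonincreasing function of $u_p^2$. Therefore $b(s)=\mathrm E(u_p^2\mid s)\le1/p$. Define $Q\in\mathcal P$ by giving $s$ the same law and, given $s$, mixing the uniform distributions on the sphere and on the caps $\{u_p^2\ge1/(p\epsilon)\}$. Choose the mixing weights so that
$$\mathrm E_Q(u_p^2\mid s)=\{1/p-(1-\epsilon)b(s)\}/\epsilon.$$
This is possible because the right side lies between $1/p$ and $1/(p\epsilon)$.

Under $P'=(1-\epsilon)AF+\epsilon Q$, the conditional distribution of $u$ has vanishing odd moments and second moment matrix $I/p$. It therefore agrees with the uniform distribution on polynomials of degree at most three, and $\theta_0$ solves (2.1) at $P'$. By uniqueness, or by the proof of Lemma 2.1.iii, $\theta(P')=\theta_0$. Hence $V\{(1-\epsilon)F+\epsilon A^{-1}Q\}$ is proportional to $\mathrm{diag}(1,\dots,1,t^{-2})$. Let $t\to0$. $\square$

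The proof shows that the shape breaks down, and this bound is attained. The shape functional of Tyler (1987) has breakdown point $1/p$ at every $F\in\mathcal P$ (Dümbgen and Tyler, 2005).

At the other extreme, Condition 2.1 is compatible with high breakdown once $N$ is large enough. So some restriction on $N$ is needed in Theorem 3.1. The use of Carathéodory's theorem below follows Braverman *et al.* (2019).

**Theorem 5.2.** *Let $0<\gamma<1/4$. There is a set-valued equivariant scatter functional $T$ which satisfies Condition 2.1 with $N\le(Cp^3/\gamma^2)^{2p}$ and has $\epsilon^*(T,F)\ge1/2-2\gamma$ for every $F\in\mathcal P$. Here $C$ is an absolute constant.*

**Proof:** Call a list of Borel sets *adequate for $P$* if any two members of $\mathcal P$ which agree with $P$ on the list differ by at most $\gamma$ on every halfspace.

An adequate list is constructed as follows. Symmetric differences of two halfspaces have Vapnik–Chervonenkis dimension $O(p)$. So there are $n=O(p^3/\gamma^2)$ points in general position, with $n\ge8p^2/\gamma$, whose empirical distribution is within $\gamma/(4p)$ of $P$ on all such sets. List the open halfspaces whose boundaries pass through $p$ of the points, together with their pairwise symmetric differences. The list has at most $N=(2n)^{2p}$ members.

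Given a nonconstant affine function $a$, choose signs $s_i$ with $s_ia(x_i)\ge0$ at the $n$ points. The affine functions satisfying these inequalities form a pointed polyhedral cone. Hence $a$ is a positive combination of at most $p+1$ extreme rays $a_0,a_1,\dots$, each vanishing at exactly $p$ of the points. The set $\{a>0\}\triangle\{a_0>0\}$ is covered by the at most $p$ sets $\{a_i>0\}\triangle\{a_0>0\}$. Each of these contains at most $2p$ of the points, and so has probability at most $\gamma/(2p)$. Thus any distribution agreeing with $P$ on the list gives $\{a>0\}$ a probability within $\gamma/2$ of $P(a_0>0)$. The list is adequate.

For $P'\in\mathcal P$, let $s(u)$ be the length of the shortest interval carrying half the law of $u'x$. Let $W(P')$ consist of the positive definite matrices $W$ of least determinant subject to $u'Wu\ge s(u)^2$ for all $u$. Define $T(P)$ as the union of the sets $W(P')$ over all $P'$ which agree with $P$ on some adequate list of at most $N$ sets. This functional is equivariant. It satisfies Condition 2.1, with the indicators of the listed sets as the $\psi_i$.

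Suppose $P=(1-\epsilon)F+\epsilon Q$ with $\epsilon<1/2-2\gamma$. Each such $P'$ is within $2\gamma$ of $P$ on every slab. Consequently $c_1\le s(u)\le c_2$ for unit vectors $u$, with positive constants not depending on $Q$ or $P'$. Every $W\in T(P)$ then satisfies $W\ge c_1^2I$ and $\det W\le c_2^{2p}$, and these matrices form a compact set. $\square$

## 6. Concluding Remarks.

The low breakdown point of the $M$-estimators comes from the way they are defined, and a better choice of equations will not remove it. An equivariant estimator which tolerates a fixed fraction of contamination at all continuous distributions cannot minimize a convex average loss in polynomially many parameters. If it satisfies polynomially many smooth estimating equations, then somewhere it must jump or have a singular Jacobian. Selecting a root by global minimization does not avoid this. Methods which use a continuum of projections, $U$-statistics, or subsets of the observations need not satisfy Condition 2.1, and nothing is claimed about them.

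Three limitations remain.

- The constants in Theorem 3.1 have not been optimized, and that theorem is informative only in very high dimension. Theorem 5.1 applies for every $p\ge3$.
- The distribution $F$ in Theorem 3.1 is specially constructed and depends on $T$. The theorem rules out a guarantee for all continuous distributions, such as the $S$-estimators enjoy, but not a guarantee at a particular model.
- The least $N$ giving a constant breakdown point for scatter is located only between $p^{c\log p/\log\log p}$ and $p^{O(p)}$. I have not been able to close this gap.

## 7. Appendix: Proofs of the Lemmas.

**Proof of Lemma 2.1:** (i) Take the components of $\psi(\cdot,\theta)$, where $\theta$ is a root at $P$ with $\tau(\theta)=\tau$.

(ii) Let $\theta$ be a minimizer at $P$, and let $h(x,a)$ be the one-sided derivative of $\rho(x,\cdot)$ at $\theta$ in the direction $a$. It is sublinear in $a$, its norm is $P$-integrable, and $Ph(\cdot,a)\ge0$ for all $a$. Theorem 1 of Strassen (1965) states that a linear functional dominated by an integral of such sublinear functionals is an integral of linear functionals which they dominate. Applied to the zero functional, it gives an integrable $\psi(x)\in\mathbb R^N$ with $P\psi=0$ and $\psi(x)'a\le h(x,a)$ for all $a$, for $P$-almost all $x$. By convexity,
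$$\rho(x,\theta+a)-\rho(x,\theta)\ge\psi(x)'a.$$
So $\theta$ is also a minimizer at any $P'\ll P$ with $P'\psi=0$. On a manifold, replace $\theta+a$ by $\exp_\theta a$.

(iii) Let $\theta_0=\theta(P)$, and suppose $P'\psi(\cdot,\theta_0)=0$. Then $\theta_0$ is a root at $P_s=(1-s)P+sP'$ for all $s\in[0,1]$. The set of $s$ with $\theta(P_s)=\theta_0$ contains $0$ and is closed by continuity. It is open by continuity and the implicit function theorem. Hence $\theta(P')=\theta_0$. $\square$

**Proof of Lemma 3.1:** Let $\lambda=(d-2)/2$, and let $G_j$ be the Gegenbauer polynomial of degree $j$ and index $\lambda$, normalized by $G_j(1)=1$. These polynomials are orthogonal for the law of $z_1$ when $z$ has distribution $\sigma$. Let $R_sh(v)$ be the average of $h$ over $\{z:|z|=1,\ v'z=s\}$. The following classical facts are used; see Szegő (1975) and Müller (1966).

(a) The zeros $a_1,\dots,a_k$ of $G_k$ lie in $(-1,1)$. There are positive weights $\omega_i$ such that $\sum\omega_if(a_i)=\mathrm Ef(z_1)$ for every polynomial $f$ of degree at most $2k-1$.

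(b) The function $u(\phi)=\sin^\lambda\!\phi\;G_k(\cos\phi)$ satisfies $u''+\{(k+\lambda)^2-\lambda(\lambda-1)/\sin^2\phi\}u=0$.

(c) $R_s$ multiplies spherical harmonics of degree $j$ by $G_j(s)$.

(d) $G_j(s)=\mathrm E\,\zeta^j$, where $\zeta=s+\mathrm i(1-s^2)^{1/2}W$ and $W$ is a coordinate of a uniform unit vector in $\mathbb R^{d-1}$.

*Few nodes carry most of the weight.* Call $a_i$ *inner* if $a_i^2\le eL/d$. Since $k$ is odd, $0$ is an inner node. By (a),
$$\sum_i\omega_ia_i^{2L}=\frac{1\cdot3\cdots(2L-1)}{d(d+2)\cdots(d+2L-2)}\le(L/d)^L.$$
So the nodes which are not inner have total weight at most $\xi$.

The coefficient of $u$ in (b) is at most $k^2+2k\lambda+\lambda\le2kd$. By Sturm's comparison theorem, the angles $\arccos a_i$ are at least $\pi/(2kd)^{1/2}$ apart. The angles of the inner nodes lie in an interval of length at most $\pi(eL/d)^{1/2}$. Since $k\le37r^2L/36$, the number $w$ of inner nodes satisfies
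$$w\le1+(2ekL)^{1/2}\le3rL.$$
The number of monomials of degree at most $w$ in $d$ variables is therefore at most
$$\binom{d+3rL}{3rL}\le\Big\{e\Big(1+\frac{37r^3}{108}\Big)\Big\}^{3rL}\le r^{9rL}\le p. \tag{7.1}$$

*Two operator bounds.* By (a), $\sum_i\omega_iG_j(a_i)=0$ for $1\le j\le2k-1$. For $j\ge2k$, (d) and $|\zeta|\le1$ give
$$|G_j(s)|\le\mathrm E\{s^2+(1-s^2)W^2\}^{k-1}.$$
The right side is a polynomial of degree $2k-2$, so (a) applies to it. As $z_1^2+z_2^2$ has the beta distribution with parameters $1$ and $d/2-1$,
$$\sum_i\omega_i|G_j(a_i)|\le\mathrm E(z_1^2+z_2^2)^{k-1}\le\frac{(k-1)!}{(d/2)^{k-1}}\le(k/d)^{k-1}=\eta.$$
Write $\|\cdot\|$ for the norm of $L^2(\sigma)$. By (c), every polynomial $h$ satisfies
$$\Big\|\sum_i\omega_iR_{a_i}h-\sigma h\Big\|\le\eta\|h\|. \tag{7.2}$$

Next, $|\partial\zeta/\partial s|\le(1-s^2)^{-1/2}$, and
$$j|\zeta|^{j-1}\le\frac{2}{1-|\zeta|^2}=\frac{2}{(1-s^2)(1-W^2)}.$$
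Hence $|G_j'(s)|\le2(1-s^2)^{-3/2}\,\mathrm E(1-W^2)^{-1}$ for all $j$, and the expectation is finite because $d>4$. Fix a compact subinterval of $(-1,1)$ with all the nodes in its interior. For $s$ in this interval,
$$\|\partial_sR_sh\|\le C_0\|h\|, \tag{7.3}$$
where $C_0$ does not depend on $s$ or on the polynomial $h$.

*The construction.* Let $q(s)=\prod(s-a_i)$, the product being over the inner nodes. Choose $\alpha>0$ with $2\alpha C_0\le\eta$. Take it so small that, for each inner node, $I_i=[a_i-\alpha,a_i+\alpha]$ lies in the interval just fixed and $q'$ does not vanish on $I_i$.

Let $\varphi(z)\in\mathbb R^{p-1}$ list the monomials in $z$ of degrees $1$ to $w$, padded with zeros. This is possible by (7.1). Since $q(0)=0$, one can write $q(v'z)=b_v'\varphi(z)$ with $b_v$ continuous in $v$. Let $(g,y)$ be uniform on $[0,1]^{p-1}\times[0,1]$. Choose $\delta>0$ so small that
$$q(s)=\delta(y-c-b_v'g) \tag{7.4}$$
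has a solution $s_i\in I_i$ for every inner node and all $v,c,g,y$. For the other nodes put $s_i=a_i$.

All the distributions in the lemma are laws of
$$x=(\varphi(z)+\delta g,\ y).$$
For $P$, let $z$ have distribution $\sigma$, independently of $(g,y)$. For $P_{v,c}$, draw $(g,y)$, independently draw $i$ with probability $\omega_i$, and then draw $z$ uniformly from the unit vectors with $v'z=s_i$.

Under $P$, $x$ is uniform on a box given $z$, so $P$ has a density. Its support is a continuous image of the product of a sphere and a cube, and so is compact and path connected.

(i) If $a_i$ is not inner, then $g$ is independent of $z$ given $i$, so $x^\circ$ has a density. If $a_i$ is inner, then for given $g$, $s_i$ is a smooth function of $y$ with nonzero derivative. In that case the law of $(z,g)$ given $i$ is absolutely continuous with respect to its law in the definition of $P$, and again $x^\circ$ has a density.

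(ii) If $a_i$ is inner, (7.4) gives $b_v'x^\circ=q(s_i)+\delta b_v'g=\delta(y-c)$. Take $\beta_v=b_v/\delta$.

(iii) First let $f$ be a polynomial, and put $h_{g,y}(z)=f(\varphi(z)+\delta g,y)$. Then
$$P_{v,c}f-Pf=\mathrm E_{g,y}\Big\{\sum_i\omega_iR_{s_i}h_{g,y}(v)-\sigma h_{g,y}\Big\}.$$
Although $s_i$ depends on $v$, the expression in braces is bounded in absolute value by
$$\Big|\sum_i\omega_iR_{a_i}h_{g,y}(v)-\sigma h_{g,y}\Big|+\sum_{i\text{ inner}}\omega_i\int_{I_i}|\partial_sR_sh_{g,y}(v)|\,ds.$$
By (7.2), (7.3) and Minkowski's inequality, the norm of $v\mapsto P_{v,c}f-Pf$ is at most
$$(\eta+2\alpha C_0)\,\mathrm E\|h_{g,y}\|\le2\eta(Pf^2)^{1/2}.$$

Finally, let $\bar P=\int P_{v,c}\,d\sigma(v)$. Since $\int(P_{v,c}f)^2d\sigma\le\bar Pf^2$, both sides of (iii) are continuous in $f\in L^2(P+\bar P)$. Polynomials are dense in this space because $P+\bar P$ has compact support. So (iii) holds for all bounded Borel $f$. $\square$

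**Proof of Lemma 3.2:** Define $\Lambda f=Pf-(1-\xi)\nu f$ on $\mathcal L$. If $f\ge0$ and $f\ne0$, then $\Lambda f\ge\xi^2Pf>0$.

The functionals $f\mapsto P(hf)$, with $h$ bounded and nonnegative, form a convex cone in the dual of $\mathcal L$. Suppose $\Lambda$ is not in this cone. Separation in finite dimensions gives a nonzero $f\in\mathcal L$ with $P(hf)\ge\Lambda f$ for all such $h$. Scaling $h$ shows that $f\ge0$, while $h=0$ gives $\Lambda f\le0$. This is a contradiction.

Thus $\Lambda f=P(hf)$ on $\mathcal L$ for some bounded $h\ge0$. The measure $P'=(1-\xi)\nu+hP$ agrees with $P$ on $\mathcal L$, and it has mass one because $1\in\mathcal L$. $\square$
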